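\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bf,small]{titlesec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Clm}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\gb}{\gamma_{b,2}}

\title{$2$-limited broadcast domination in graphs\\ with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2$-limited broadcast domination number $\gb(G)$ of a graph $G$ is the least possible sum of a function $f:V(G)\to\{0,1,2\}$ such that every vertex lies within distance $f(v)$ of some vertex $v$ with $f(v)>0$. Choi and Park (2026) proved that $\gb(G)\le \frac{|V(G)|}{3}$ when $G$ is cubic, as conjectured by Henning, MacGillivray, and Yang. We prove this bound for every graph with minimum degree at least three. More generally, we show that $\gb(G)\le \frac{|V(G)|}{\lceil d/2\rceil+1}$ whenever $G$ has minimum degree at least $d$, and that this is sharp for every $d$.
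\end{abstract}

\section{Introduction}

All graphs are finite and simple. Given a graph $G$ and a function $f:V(G)\to\{0,1,2\}$, a vertex \emph{hears} $f$ if it lies within distance $f(v)$ of some vertex $v$ with $f(v)>0$. If all vertices hear $f$, then $f$ is a \emph{$2$-limited dominating broadcast}, or \emph{$2$-LD broadcast}. Its \emph{cost} is $\sum_{v}f(v)$, and $\gb(G)$ denotes the least cost of a $2$-LD broadcast on $G$. Allowing only the values $0$ and $1$ gives the domination number $\gamma(G)$, so $\gb(G)\le\gamma(G)$.

Broadcast domination goes back to Erwin \cite{Erwin}. C\'aceres et al.\ \cite{CHMPP} showed that computing $\gb$ is NP-hard and that $\gb(G)\le\lceil 4|V(G)|/9\rceil$ for connected graphs. Henning, MacGillivray, and Yang proposed a smaller coefficient for cubic graphs.

\begin{Conj}[\cite{HMY}]\label{conj}
Every cubic graph $G$ satisfies $\gb(G)\le\frac{|V(G)|}{3}$.
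\end{Conj}

The analogous statement for $\gamma$ is false: Reed's bound $\gamma(G)\le 3|V(G)|/8$ for minimum degree at least three \cite{Reed} is attained by cubic graphs. It does hold for cubic graphs of girth at least six \cite{CSZ}. Conjecture~\ref{conj} was verified in \cite{HMY} when induced $4$-cycles and $6$-cycles are excluded, and by Park \cite{Park} when only induced $4$-cycles are excluded. Choi and Park then settled it.

\begin{Thm}[\cite{CP}]\label{thm:CP}
Conjecture~\ref{conj} holds.
\end{Thm}

They deduce Theorem~\ref{thm:CP} from a weighted inequality for graphs of maximum degree at most three, and the bound on the maximum degree is used throughout their proof. We show that Theorem~\ref{thm:CP} needs no upper bound on the degrees, and we find the best coefficient for every minimum degree. Let $b_d(G)$ be the number of components of $G$ that are $d$-regular and have $d+2$ vertices. Such a component is $K_{d+2}$ minus a perfect matching, so $b_d(G)=0$ when $d$ is odd.

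\begin{Thm}\label{thm:main}
Let $d=3$ or $d\ge5$. Every graph $G$ with minimum degree at least $d$ satisfies
\[(d+3)\gb(G)\le 2|V(G)|+2b_d(G).\]
\end{Thm}

For $d\ge3$, apply Theorem~\ref{thm:main} with the largest odd integer not exceeding $d$. For $d\in\{1,2\}$, use Ore's bound $\gamma(G)\le|V(G)|/2$ for graphs without isolated vertices \cite{Ore}. This gives the following.

\begin{Thm}\label{thm:sharp}
Let $d\ge1$. Every graph $G$ with minimum degree at least $d$ satisfies
\[\gb(G)\le\frac{|V(G)|}{\lceil d/2\rceil+1}.\]
In particular, $\gb(G)\le\frac{|V(G)|}{3}$ for every graph $G$ with minimum degree at least three.
\end{Thm}

Both theorems are sharp. The complement of $C_{d+3}$ is $d$-regular and has $\gb=2$. It attains equality in Theorem~\ref{thm:main}, and in Theorem~\ref{thm:sharp} for odd $d$. For even $d$, equality in Theorem~\ref{thm:sharp} is attained by $K_{d+2}$ minus a perfect matching.

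Even for large connected graphs, the factor $d+3$ cannot be raised above $d+4$. Take $m\ge d$ copies $G_1,\dots,G_m$ of the complement of $C_{d+3}$ and a complete graph on new vertices $v_1,\dots,v_m$, and join $v_i$ to one vertex $u_i$ of $G_i$. The $d+2$ vertices of $G_i-u_i$ can be reached only from $V(G_i)\cup\{v_i\}$, and no single vertex dominates them all. Hence this graph has $m(d+4)$ vertices and $\gb\ge2m$.

Our proof is independent of \cite{CP}, so it also gives a shorter proof of Conjecture~\ref{conj}. It does not recover the weighted inequality of \cite{CP}, which allows vertices of degree less than three. We start from the standard observation that every vertex is within distance two of a maximal packing. Assigning $1$ to the vertices of the packing, and raising a value to $2$ whenever this reaches a new vertex, gives the easy bound $2|V(G)|/(d+2)$. The work lies in passing from $d+2$ to $d+3$. Section~2 proves two lemmas on domination in marked graphs, and Section~3 derives Theorem~\ref{thm:main} from them.

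We use the following notation. The degree, neighborhood, and closed neighborhood of $v$ are $\deg(v)$, $N(v)$, and $N[v]$. We put $N[X]=\bigcup_{x\in X}N[x]$ and $N_2[v]=N[N[v]]$, with a subscript when the graph needs to be named. The order of a graph $C$ is also written $|C|$. A \emph{packing} is a set of vertices with pairwise distances at least three. A \emph{pendant edge} is an edge incident with a leaf.

\section{Covers of a marked graph}

A \emph{marked graph} is a graph $H$ whose vertices are colored black or white so that every white vertex has a black neighbor. Let $W(H)$ be the set of white vertices. A \emph{white component} is a component of $H[W(H)]$. A \emph{cover} of $H$ is a set $D\subseteq V(H)$ with $W(H)\subseteq N[D]$. Thus black vertices may be used but need not be dominated. This is a familiar device in domination, and we borrow the name from Dorbec and Henning \cite{DH}.

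A white vertex is \emph{private} if it has exactly one black neighbor, called its \emph{owner}. A \emph{private leaf} is a private vertex with exactly one white neighbor. We define \emph{bad trees}, all of whose vertices are private, recursively.
\begin{itemize}
\item An edge whose ends have different owners is a bad tree.
\item Let $B$ be a bad tree with a pendant edge $a'b'$. Let $a$ and $b$ be two further private vertices with a common owner that owns no vertex of $B$. Then adding $a$, $b$ and the edges $aa'$, $bb'$ to $B$ gives a bad tree.
\end{itemize}
A subgraph of $H[W(H)]$ is \emph{bad} if it is a single private vertex or a bad tree.

\begin{Fact}\label{fact:bad}
A bad tree $B$ has even order $2j$, and the following hold.
\begin{itemize}
\item[\rm(i)] The pendant edges of $B$ form a perfect matching, and so $\gamma(B)=j$.
\item[\rm(ii)] If $j\ge2$, then $B$ has $j$ leaves, and each leaf shares its owner with exactly one other vertex of $B$. Some two leaves have the same owner, and the neighbors of any two such leaves are adjacent.
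\end{itemize}
\end{Fact}

\begin{proof}
Each step replaces the pendant edge $a'b'$ by the pendant edges $aa'$ and $bb'$, which gives (i). When $j\ge2$, every leaf was added in some step, and two vertices have the same owner exactly when they were added in the same step. The two vertices added last are leaves. This gives (ii).
\end{proof}

The next fact is well known, and we include its proof for completeness.

\begin{Fact}\label{fact:tree}
A tree $T$ with at least two vertices and with $\ell$ leaves satisfies $3\gamma(T)\le|T|+\ell$.
\end{Fact}

\begin{proof}
Root $T$ at a leaf and split the vertices into three classes by depth modulo $3$. A non-leaf is dominated by all three classes, and a leaf by two of them. Adding to each class the vertices it fails to dominate gives three dominating sets of total size $|T|+\ell$.
\end{proof}

When no two white vertices are adjacent, the following lemma is the known bound $(n+m)/3$ on the transversal number of a hypergraph with $n$ vertices and $m$ edges, each of size at least two (see \cite{CM}).

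\begin{Lem}\label{lem:cover}
A marked graph $H$ with no bad white component has a cover of size at most $|V(H)|/3$.
\end{Lem}

\begin{proof}
Let $H$ be a counterexample with $|V(H)|+|E(H)|$ minimum, and let $W=W(H)$.

\begin{Clm}\label{clm:two}
If a black vertex $s$ has distinct white neighbors $a$ and $b$, then $H[W]-\{a,b\}$ has a bad component containing no neighbor of $s$.
\end{Clm}

\begin{proof}
Obtain $H'$ by deleting $s,a,b$ and coloring the remaining neighbors of $s$ black. The vertices that stay white keep their black neighbors, so $H'$ is a marked graph. Adding $s$ to a cover of $H'$ gives a cover of $H$. By minimality, $H'$ therefore has a bad white component $B$. The vertices of $B$ are private in $H'$, so none of them is adjacent to a recolored vertex. Hence $B$ is a component of $H[W]-\{a,b\}$, and its vertices have the same owners in $H$ as in $H'$.
\end{proof}

Say that a black vertex $s$ is \emph{tied} to a white component $C$ if $s$ has a neighbor $w$ in $C$ such that every bad component of $C-w$ contains a neighbor of $s$. By Claim~\ref{clm:two}, no black vertex is tied to two white components. Let $t(C)$ be the number of black vertices tied to $C$. We will show that
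\begin{equation}\label{eq:comp}
3\gamma(C)\le|C|+t(C)
\end{equation}
for every white component $C$. Summing over $C$ then gives a cover of size at most $|V(H)|/3$, a contradiction.

We use two observations. The first follows from the definition and the second from Claim~\ref{clm:two}.
\begin{itemize}
\item[$(\dag)$] Let $w$ be a leaf of a spanning tree of $C$. A black neighbor $s$ of $w$ is tied to $C$, unless $C-w$ is bad and contains no neighbor of $s$.
\item[$(\ddag)$] If two leaves $a,b$ of a spanning tree of $C$ have a common black neighbor $s$, then $C-\{a,b\}$ is bad (in particular, nonempty) and contains no neighbor of $s$.
\end{itemize}

If $|C|=1$, then the vertex of $C$ is not private and $t(C)\ge2$. If $|C|=2$, then its vertices have no common black neighbor by $(\ddag)$. Since $C$ is not bad, one of them is not private, and applying $(\dag)$ to the other gives $t(C)\ge1$. If $|C|=3$, then $\gamma(C)=1$. So assume $|C|\ge4$.

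\medskip\noindent(Case 1) Suppose that $|C|$ is odd. By $(\ddag)$ and parity, no two leaves of a spanning tree of $C$ have a common black neighbor. If there is no $w$ for which $C-w$ is bad, then \eqref{eq:comp} follows from $(\dag)$ and Fact~\ref{fact:tree}.

Otherwise let $B=C-w$ be a bad tree of order $2j\ge4$, and let $w'$ be a neighbor of $w$ in $B$. Choosing one end of each pendant edge of $B$, including $w'$, shows that $\gamma(C)\le j$. At least $j-1$ leaves of $B$ are leaves of the spanning tree $B+ww'$. Their owners are distinct, and they are tied to $C$ by $(\dag)$ and Fact~\ref{fact:bad}(ii). Hence $|C|+t(C)\ge(2j+1)+(j-1)=3j$.

\medskip\noindent(Case 2) Suppose that $|C|$ is even. By $(\dag)$ and parity, every black neighbor of a leaf of a spanning tree of $C$ is tied to $C$. By Fact~\ref{fact:tree}, we may assume that two leaves $a,b$ of some spanning tree have a common black neighbor $s$. By $(\ddag)$, $B=C-\{a,b\}$ is a bad tree, say of order $2j$, containing no neighbor of $s$. Both $a$ and $b$ have neighbors in $B$.

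We first show that $a$ and $b$ have respective neighbors $a'$ and $b'$ in $B$, possibly equal, that are not the two ends of a pendant edge of $B$. Suppose not. By Fact~\ref{fact:bad}(i), each of $a$ and $b$ then has a unique neighbor in $B$, and these neighbors form a pendant edge $a'b'$.

If $a$ is not private, delete the edges between $a$ and its white neighbors. This splits $C$ into a non-private vertex and a component of odd order at least three. Neither is bad, and a cover of the new graph covers $H$, contradicting minimality. So $a$ is private, and likewise $b$. Then $B+aa'+bb'$ is a bad tree. Since $C$ is not bad, $C=B+aa'+bb'+ab$.

The tree $C-a'b'$ is not bad, by Fact~\ref{fact:bad}. Indeed, if $j=1$, its two leaves have different owners. If $j\ge2$, we may assume that $a'$ is not a leaf of $B$, and then $a$ lies on no pendant edge of $C-a'b'$. So deleting the edge $a'b'$ again contradicts minimality.

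Now fix $a'$ and $b'$ as claimed, and let $T=B+aa'+bb'$. Let $A$ consist of $a'$, $b'$, and the non-leaf end of each pendant edge of $B$ that contains neither of them. Then $|A|=j$ and $A$ dominates $C$. Since $|C|=2j+2$, it remains to show that $t(C)\ge j-2$, and we may assume $j\ge3$.

At least $j-2$ leaves of $B$ are leaves of $T$, and we are done if their owners are distinct. Suppose that two of them, $u$ and $v$, have the same owner. Their neighbors $u'$ and $v'$ in $B$ are adjacent and belong to $A$. By $(\ddag)$, $C-\{u,v\}$ is a bad tree of order $2j$, so its domination number is $j$. If $u'\notin\{a',b'\}$, then $A\setminus\{u'\}$ dominates this tree, which is impossible. The same holds for $v'$, so $\{u',v'\}=\{a',b'\}$. Thus $\{u,v\}$ is the only such pair, and all $j$ leaves of $B$ are leaves of $T$. Hence $t(C)\ge j-1$.
\end{proof}

To allow bad trees, we weaken the notion of a cover. A white vertex outside $N[D]$ is \emph{missed} by $D$. We call $D\subseteq V(H)$ a \emph{weak cover} if there is an injective map $\sigma$ that assigns to each missed vertex $w$ a black neighbor $\sigma(w)$ owning a private leaf that belongs to $D$.

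A \emph{triple} is a sequence $(s_1,s_2,s_3)$ of black vertices, not necessarily distinct. A set $D$ \emph{satisfies} it if $s_i\in D$ for at least two indices $i$. Given a family $\mathcal T$ of triples, with repetitions allowed, let $c(D)$ be $|D|$ plus the number of triples in $\mathcal T$ that $D$ does not satisfy.

\begin{Lem}\label{lem:weak}
Let $H$ be a marked graph in which every white vertex has degree at least two, and let $\mathcal T$ be a family of triples. Then $H$ has a weak cover $D$ with $3c(D)\le|V(H)|+2|\mathcal T|$.
\end{Lem}

\begin{proof}
We use induction on $|V(H)|$. In Cases 1 and 2, we assume that some white component is a bad edge $aa'$, where $a$ and $a'$ have owners $s\neq s'$, respectively.

\medskip\noindent(Case 1) Suppose that $N(z)=\{s,s'\}$ for some white vertex $z$. Obtain $H'$ by deleting $a,a',z$ and joining both $s$ and $s'$ to all remaining white vertices of $N(s)\cup N(s')$. Take $D'$ and $\sigma$ for $H'$ by induction. Neither $s$ nor $s'$ owns a vertex of $H'$, so neither is in the image of $\sigma$.

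If $D'$ meets $\{s,s'\}$, let $D=D'\cup\{s,s'\}$. Otherwise let $D=D'\cup\{a\}$ and set $\sigma(z)=s$. In both cases $D$ is a weak cover of $H$ with $c(D)\le c(D')+1$. This suffices, since $|V(H')|=|V(H)|-3$.

\medskip\noindent(Case 2) Suppose that there is no such $z$. Obtain $H'$ by deleting $a,a'$ and identifying $s$ and $s'$ into one black vertex $r$, in the triples as well. White vertices still have degree at least two, and $|V(H')|=|V(H)|-3$. Take $D'$ and $\sigma$ for $H'$ by induction. Black vertices other than $r$ own the same private leaves in $H'$ as in $H$.

If $r\in D'$, let $D=(D'\setminus\{r\})\cup\{s,s'\}$. Otherwise, we may assume by symmetry that the vertex assigned to $r$, if there is one, is adjacent to $s$ in $H$. Reassign it to $s$ and let $D=D'\cup\{a\}$. Again $D$ is a weak cover of $H$ with $c(D)\le c(D')+1$.

\medskip\noindent(Case 3) Suppose that no white component is a bad edge. By the degree condition, every bad white component $C$ is then a bad tree of order at least four. Choose two leaves $a_C,b_C$ of $C$ with a common owner $s_C$. Form $H'$ by coloring every $a_C$ black and making the following changes.
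\begin{itemize}
\item If a black vertex $s$ equals $s_C$ for exactly one $C$, replace the edge of $C$ at $b_C$ by the edge $b_Ca_C$.
\item If $s$ equals $s_C$ for more than one $C$, pick two such components $C,C'$. Replace the edge of $C$ at $b_C$ and the edge of $C'$ at $b_{C'}$ by the single edge $b_Cb_{C'}$.
\item Reorder each triple $(s_1,s_2,s_3)$ so that $s_1\ne s_2$ unless all three entries are equal. Add two new adjacent white vertices, one joined to $s_1$ and $s_2$ and the other joined to $s_3$.
\end{itemize}
What remains of each $C$ contains the neighbor of $a_C$, which is no longer private. Every other new white component contains a non-private vertex or is an edge whose ends have the same owner. So by Lemma~\ref{lem:cover}, $H'$ has a cover $D'$ with $3|D'|\le|V(H)|+2|\mathcal T|$.

We may assume that $D'$ contains none of the detached vertices $b_C$, since $s_C$ can replace $b_C$. Let $D=D'\cap V(H)$. If $D'$ contains neither of the two vertices added for a triple, then $D$ satisfies that triple. Hence $c(D)\le|D'|$.

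In $H$, only vertices of the form $a_C$ or $b_C$ can be missed by $D$, and only when $s_C\notin D$. In that event $s_C$ was treated by the first rule, because the second rule forces $s_C\in D$. It follows that $a_C\in D$, since $D'$ dominates $b_C$ in $H'$. As $a_C$ is a private leaf of $H$, we may set $\sigma(b_C)=s_C$ if $b_C$ is missed. Thus $D$ is a weak cover.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Both sides of the inequality are additive over components, and equality holds for each component counted by $b_d$. So throughout this section, let $d\ge3$ and let $G$ be a graph of order $n$ with minimum degree at least $d$ and $b_d(G)=0$. Neighborhoods without a subscript are taken in $G$. We construct two $2$-LD broadcasts from the same packing and take a weighted average of their costs.

\subsection{Basic observations on a packing}

Call a vertex $v$ a \emph{twin} if $\deg(v)=d$ and exactly one other vertex, denoted by $v^*$, has the same neighborhood as $v$. Let $P_0$ be maximal among the packings that contain no twin. By maximality,
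\begin{equation}\label{eq:twin}
\text{every vertex $v$ with $N[v]\cap N[P_0]=\emptyset$ is a twin.}
\end{equation}
Extend $P_0$ to a maximal packing $P$ of $G$. Then $P_1=P\setminus P_0$ consists of twins. Put
\[X_p=N[p]\quad(p\in P_0),\qquad X_p=N[p]\cup\{p^*\}\quad(p\in P_1),\]
and let $R$ be the set of vertices lying in no $X_p$.

\begin{Fact}\label{fact:pack}
The following hold.
\begin{itemize}
\item[\rm(i)] The sets $X_p$ are pairwise disjoint, and every vertex of $R$ has a neighbor in one of them.
\item[\rm(ii)] Every vertex of $X_p$ with a neighbor outside $X_p$ lies in $N(p)$. Moreover, $N[X_p]\subseteq N_2[p]$, and $X_p\subseteq N_2[x]$ for every $x\in N(p)$.
\item[\rm(iii)] If $w\in R$ and $N(w')=N(w)$, then $w'\in R\cup P_0$.
\end{itemize}
\end{Fact}

\begin{proof}
The sets $N[p]$ are disjoint. For $p\in P_1$ and $q\in P\setminus\{p\}$, the equality $N(p^*)=N(p)$ shows that $p^*\notin X_q$. Every vertex is within distance two of $P$, so (i) holds. Part (ii) is immediate from the definition of $X_p$. For (iii), if $w'\in N(p)$ with $p\in P$, then $w\in N(p)$. If $w'\in\{p,p^*\}$ with $p\in P_1$, then $w\in\{p,p^*\}$. Both contradict $w\in R$.
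\end{proof}

Choose a maximal family of disjoint pairs $\{p,q\}\subseteq P_1$ such that some edge joins $X_p$ and $X_q$. Let $S$ be the set of unpaired vertices of $P_1$. Then
\begin{equation}\label{eq:indep}
\text{no edge joins $X_p$ and $X_q$ for distinct $p,q\in S$.}
\end{equation}
Let $F$ be the bipartite graph in which $p\in S$ is joined to $w\in R$ when $w$ has a neighbor in $X_p$. Fix a maximum matching of $F$. Write $m(p)$ for the partner of a matched vertex $p\in S$, and let $\tau$ be the number of unmatched vertices of $S$.

We partition $V(G)\setminus R$ into \emph{blocks} of four types:
\begin{itemize}
\item[] type 1: $X_p$, where $p\in P_0$;
\item[] type 2: $X_p\cup X_q$, where $\{p,q\}$ is a chosen pair;
\item[] type 3: $X_p$, where $p\in S$ is matched;
\item[] type 4: $X_p$, where $p\in S$ is unmatched.
\end{itemize}
Since the matching is maximum,
\begin{equation}\label{eq:matched}
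\text{every vertex of $R$ with a neighbor in a block of type 4 is matched.}
\end{equation}

\begin{Lem}\label{lem:type4}
Let $d=3$ and let $X_p$ be a block of type 4. Then we can write $N(p)=\{x_1,x_2,x_3\}$ so that one of the following holds.
\begin{itemize}
\item[\rm(a)] Each $x_i$ has a neighbor in a block $Y_i$ of type 1 or 2.
\item[\rm(b)] $X_p\subseteq N[x_3]$.
\item[\rm(c)] The vertices $x_1$ and $x_2$ have a common neighbor $y\in R$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $x_1$ has no neighbor in a block of type 1 or 2. By \eqref{eq:twin}, $x_1$ is a twin. Since $x_1^*$ is adjacent to $p$, we may assume $x_1^*=x_2$. Write $N(x_1)=N(x_2)=\{p,p^*,y\}$. By \eqref{eq:indep}, $y\in X_p\cup R$. If $y\in X_p$, then $y=x_3$ and (b) holds. Otherwise (c) holds.
\end{proof}

When $d=3$, we fix one valid alternative for each block of type 4, and say that the block has type 4a, 4b, or 4c accordingly.

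\subsection{The marked graph associated with $G$}

Start with $G[R]$, colored white. A \emph{switch} of a block $X$ is a new black vertex joined to all vertices of $R$ that have a neighbor in $X$. For each block $X$, add the objects listed below, and define its \emph{base cost} $\beta(X)$ as shown.

\begin{center}\small
\begin{tabular}{l|l|c}
type & objects added & $\beta(X)$\\ \hline
1 & one switch if $\deg(p)=d$, and two switches if $\deg(p)>d$ & 1\\
2 & one switch & 3\\
3 & one switch $s$, and a white vertex $p^*$ joined to $s$ and $m(p)$ & 1\\
4 ($d\ge4$) & nothing & 2\\
4a & a triple $(s_1,s_2,s_3)$, where $s_i$ is one of the switches of $Y_i$ & 1\\
4b & nothing & 1\\
4c & one switch $s$, and a white vertex $p^*$ joined to $s$ and $y$ & 1
\end{tabular}
\end{center}

Let $H_0$ be the resulting graph and $\mathcal T$ the resulting family of triples. By Fact~\ref{fact:pack}(i) and \eqref{eq:matched}, $H_0$ is a marked graph.

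We say that $w\in R$ is \emph{confined} to a block $X$ if $w$ is unmatched and has exactly one black neighbor, which is a switch of $X$. In this case \eqref{eq:matched} shows that $X$ has type 1, 2, or 3, that $N(w)\subseteq X\cup R$, and that the set of white neighbors of $w$ in $H_0$ is $N(w)\cap R$. If moreover $X=X_p$, then $\deg(p)=d$. Let $Z$ be the set of white vertices of degree one in $H_0$.

\begin{Lem}\label{lem:confined}
The following hold.
\begin{itemize}
\item[\rm(i)] If $w$ is confined to a block of type 2, then $w$ is a twin, $w^*\in R$, and $N_{H_0}(w^*)=N_{H_0}(w)$.
\item[\rm(ii)] Every vertex of $Z$ shares its owner with another vertex of $Z$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $w$ is confined to a block of type 1 or 2, and that $w'\in R$ satisfies $N(w')=N(w)$. Neither vertex has a neighbor in a block of type 3 or 4, so $N_{H_0}(w')=N_{H_0}(w)$. Now (i) follows from \eqref{eq:twin} and Fact~\ref{fact:pack}(iii), because $P_0$ contains no twin.

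Let $z\in Z$. Matched vertices of $R$ and the added vertices $p^*$ have degree at least two in $H_0$. So $z$ is confined to some block $X$, and $N(z)\subseteq X$. If $X$ has type 2, apply (i).

Otherwise $X=X_p$ with $\deg(p)=d$. Then $N(z)\subseteq N(p)$, and hence $N(z)=N(p)$. By Fact~\ref{fact:pack}(iii), $p\in P_0$. Thus $p$ is not a twin, and so some $z'\notin\{p,z\}$ also has neighborhood $N(p)$. Since $z'$ is at distance two from $p$, it is not in $P_0$. Therefore $z'\in R$ and $N_{H_0}(z')=N_{H_0}(z)$.
\end{proof}

Obtain $H$ from $H_0$ by joining every two vertices of $Z$ that have the same owner. By Lemma~\ref{lem:confined}(ii), $H$ satisfies the hypothesis of Lemma~\ref{lem:weak}. Let $\beta$ be the sum of the base costs of all blocks. Put $\tau'=0$ if $d=3$ and $\tau'=\tau$ if $d\ge4$.

\begin{Fact}\label{fact:count}
It holds that $3\beta+|V(H)|+2|\mathcal T|\le n-(d-3)|P|+\tau'$.
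\end{Fact}

\begin{proof}
Each vertex of $R$ contributes $1$ to both sides. We compare the contribution of a block $X$ to the left side with $|X|-(d-3)|X\cap P|$. For type 1, both are $4$ if $\deg(p)=d$; otherwise the former is $5$ and the latter is at least $5$. Both are $10$ for type 2, and both are $5$ for type 3. For type 4 the latter is $5$, while the former is at most $5$ if $d=3$ and is $6$ if $d\ge4$.
\end{proof}

\subsection{From a weak cover to a broadcast}

The goal of this subsection is the following bound.

\begin{Lem}\label{lem:first}
It holds that $3\gb(G)\le n-(d-3)|P|+\tau'$.
\end{Lem}

\begin{proof}
Let $W=W(H)$. Choose a weak cover $D$ of $H$, with map $\sigma$, that minimizes first $c(D)$, then the number of missed vertices, and then $|D\cap W|$. By Lemma~\ref{lem:weak} and Fact~\ref{fact:count}, it suffices to find a $2$-LD broadcast on $G$ of cost at most $\beta+c(D)$.

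\begin{Clm}\label{clm:normal}
The following hold.
\begin{itemize}
\item[\rm(i)] There are no $v\in D\cap W$ and switch $s$ with $N_H[v]\cap W\subseteq N_H(s)$. In particular, $D\cap W\subseteq R\setminus Z$.
\item[\rm(ii)] Let $s$ be in the image of $\sigma$. Then $s$ is the switch of a block $X_p$ of type 1 or 3, and $s$ owns an unmatched vertex $a\in D\cap R$ with $|N(p)\setminus N(a)|\le1$.
\end{itemize}
\end{Clm}

\begin{proof}
(i): Otherwise replace $v$ by $s$ in $D$. No new vertex is missed. The only possible owner of $v$ is $s$, and no neighbor of $s$ is missed any longer. So we obtain a weak cover that contradicts the choice of $D$. Every vertex of $Z$ and every added vertex $p^*$ satisfies the inclusion for its owner $s$, which gives the second statement.

(ii): Let $a\in D$ be a private leaf owned by $s$. By (i), $a\in R\setminus Z$. If $a=m(q)$, then $q^*$ is the only white neighbor of $a$, contrary to (i). So $a$ is confined to the block $X$ of $s$, and $N(a)\cap R$ consists of a single vertex $u$.

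Suppose that $X$ has type 2. By Lemma~\ref{lem:confined}(i), $N_H(a^*)=N_H(a)=\{s,u\}$. Note that $s\notin D$, since $s$ has a missed neighbor. If $u\in D$ or $a^*\in D$, replace $a$ by $s$. Otherwise $a^*$ is missed and $\sigma(a^*)=s$, and we replace $a$ by $u$. In either case no new vertex is missed, and the vertex assigned to $s$ is no longer missed. This contradicts the choice of $D$.

Hence $X=X_p$ has type 1 or 3, and $\deg(p)=d$. Since $N(a)\subseteq N(p)\cup\{u\}$ and $\deg(a)\ge d$, we get $|N(p)\setminus N(a)|\le1$.
\end{proof}

We now define $f$. Begin with the value $1$ on $D\cap W$ and $0$ elsewhere. Then treat each block $X$ by the first of the following rules that applies. The assertions about which vertices are reached use Fact~\ref{fact:pack}(ii).

\begin{itemize}
\item[(R1)] \emph{A switch of $X$ belongs to $D$.} Assign $2$ to each vertex of $X\cap P$. This reaches all of $N[X]$.

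\item[(R2)] \emph{A switch of $X$ equals $\sigma(w)$ for some $w$.} Take $p$ and $a$ from Claim~\ref{clm:normal}(ii). Either $w\in R$ or $w=p^*$, and in both cases $w$ has a neighbor $x\in N(p)$ in $G$. If $ax\in E(G)$, assign $2$ to $x$ and reset $a$ to $0$. Otherwise $N(p)\setminus\{x\}\subseteq N(a)$, and we assign $1$ to $x$. In both cases $X\cup\{w\}$ is reached.

\item[(R3)] \emph{$X$ has type 1 or 2.} For type 1, assign $1$ to $p$. For type 2, take $x\in N(p)$ with a neighbor in $N(q)$, and assign $2$ to $x$ and $1$ to $q$. This reaches $X$, since $q^*\in N_2[x]$.

\item[(R4)] \emph{$X$ has type 3.} The vertex $p^*$ is not missed, since (R2) does not apply. Neither $p^*$ nor the switch belongs to $D$, so $m(p)\in D$. Assign $2$ to a common neighbor of $p$ and $m(p)$, and reset $m(p)$ to $0$. This reaches $X$.

\item[(R5)] \emph{$X$ has type 4.} If $d\ge4$, or if $X$ has type 4a and its triple is not satisfied, assign $2$ to $p$. If $X$ has type 4a and its triple is satisfied, then two of $x_1,x_2,x_3$ are reached through (R1), and we assign $1$ to the third. For types 4b and 4c, assign $1$ to $x_3$. This reaches $X$, except possibly for $x_1$ and $x_2$ in type 4c. There $y\in D$ by the argument in (R4), and $x_1,x_2\in N(y)$.
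\end{itemize}

No vertex is reset by two blocks, because a vertex reset in (R2) is unmatched and has a unique owner, while a vertex reset in (R4) is matched to a unique $p$. Thus each block $X$ raises the cost by $\beta(X)$, with one more unit if (R1) applies or if $X$ has an unsatisfied triple. The cost of $f$ is therefore at most $\beta+c(D)$.

A vertex is reset only when one of its neighbors receives the value $2$. Hence all of $N[v]$ hears $f$ for every $v\in D\cap W$, and so every vertex of every block hears $f$.

Finally, let $w\in R$. If $w$ is missed, it hears $f$ by (R2). If $w$ is adjacent to a switch in $D$, it hears $f$ by (R1). Otherwise $w\in N_H[v]$ for some $v\in D\cap W$. Since $v\in R\setminus Z$, we have $w\in N[v]$ in $G$ as well. Thus $f$ is a $2$-LD broadcast.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $d\ge4$, the blocks of type 4 cause a loss in Lemma~\ref{lem:first}. Our second broadcast saves one unit for each of them.

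\begin{Lem}\label{lem:second}
It holds that $\gb(G)\le2|P|-\tau$.
\end{Lem}

\begin{proof}
The defect form of Hall's theorem \cite{Ore55} states that a maximum matching of $F$ leaves exactly $\max_{U\subseteq S}(|U|-|N_F(U)|)$ vertices of $S$ unmatched, where $N_F(U)$ is the set of neighbors of $U$ in $F$. Choose $U\subseteq S$ with $|U|-|N_F(U)|=\tau$.

For each $p\in U$, some $x_p\in N(p)$ has a neighbor outside $X_p$. Otherwise $G[X_p]$ would be a component with $d+2$ vertices, all of degree $d$ by \eqref{eq:twin}, contrary to $b_d(G)=0$.

Assign $2$ to each vertex of $P\setminus U$, and assign $1$ to each vertex of $N_F(U)$ and to each $x_p$ with $p\in U$. The cost is
\[2(|P|-|U|)+|N_F(U)|+|U|=2|P|-\tau.\]
This reaches $N[X_q]$ for every $q\in P\setminus U$. It also reaches $N_F(U)$, and hence all of $R$. It remains to consider a vertex $v\in X_p\setminus N[x_p]$ with $p\in U$.

Suppose that $N(v)\subseteq X_p$. Since $|X_p|=d+2$, we have $N(v)=X_p\setminus\{v,x_p\}$, and this set contains $p$. By \eqref{eq:twin}, $v$ is a twin. The vertex $v^*$ is adjacent to $p$ and not to $v$, so $v^*=x_p$. This is impossible, because $x_p$ has a neighbor outside $X_p$.

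So $v$ has a neighbor $u\notin X_p$. By \eqref{eq:indep}, either $u\in N_F(U)$ or $u\in X_q$ for some $q\in P\setminus U$. In both cases $v$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=3$, then Lemma~\ref{lem:first} gives $3\gb(G)\le n$. If $d\ge4$, then adding twice the inequality of Lemma~\ref{lem:first} to $d-3$ times that of Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:final}
(d+3)\gb(G)\le 2n-(d-5)\tau.
\end{equation}
For $d\ge5$, the right side is at most $2n$.
\end{proof}

\begin{Rmk}
Theorem~\ref{thm:sharp} includes $d=4$, but we do not know whether Theorem~\ref{thm:main} holds for this value. For $d=4$, inequality \eqref{eq:final} reads $7\gb(G)\le2n+\tau$. Since $n\ge5|P|+\tau$, Lemma~\ref{lem:second} also gives $5\gb(G)\le2n-7\tau$. Eliminating $\tau$ yields $\gb(G)\le 8n/27$, in place of $2n/7$, for graphs with minimum degree at least four and no component isomorphic to $K_{2,2,2}$.
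\end{Rmk}

\end{document}
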